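# Private Approximations of the 2nd-Moment Matrix with Optimal Spectral Error

Claude

*Autonomous unpublished manuscript*

## Abstract

Sheffet showed that three techniques from linear regression give private, positive-definite approximations of the 2nd-moment matrix once they are sufficiently regularized. We determine how much regularization privacy requires, including the leading constant. (i) We find the exact privacy threshold of the Johnson–Lindenstrauss and inverse-Wishart algorithms. (ii) We show that noise with a flat spectrum beats both this threshold and the Analyze Gauss algorithm. (iii) We show that reweighting the noise according to the data gains a further factor of up to 2. A lower bound for all private algorithms shows that these gains are optimal. In particular, for $n\ge d^4/\epsilon$ rows of norm at most $B$ in $\mathbb R^d$, with $\epsilon\le1$ and $\ln n\ll\ln(1/\delta)\ll d$, the optimal spectral error is
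$$\Big(\frac{\pi}{\sqrt6}+o(1)\Big)\frac{B^2\sqrt{d\ln(1/\delta)}}{\epsilon}.$$
This is less than half the error of optimally calibrated Analyze Gauss.

## 1 Introduction

Let $A\in\mathbb R^{n\times d}$ be a dataset whose rows have norm at most $B$. One differentially private release of $A^TA$ lets an analyst run every linear regression among the columns of $A$. The standard release is Analyze Gauss [DTTZ14], which adds a symmetric Gaussian matrix. Building on Blocki et al. [BBDS12], Sheffet [She15] gave three alternatives with positive-definite output: Gaussian projection, additive Wishart noise, and inverse-Wishart sampling. His central theorem says that publishing $RA$, for a standard Gaussian $r\times n$ matrix $R$, is $(\epsilon,\delta)$-private when
$$\sigma_{\min}(A)^2\ge w^2=4B^2\big(\sqrt{2r\ln(4/\delta)}+\ln(4/\delta)\big)/\epsilon .$$
Appending $wI$ to $A$ enforces this condition and turns regression into Ridge regression. With $r\approx4d/\eta^2$, the result is an *$(\eta,w)$-approximation*, meaning a matrix $\widetilde M$ with
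$$(1-\eta)(A^TA+w^2I)\preceq\widetilde M\preceq(1+\eta)(A^TA+w^2I).$$
The price of privacy is the Ridge coefficient $w^2$.

Later work sharpened the analysis of this projection. For the addition or removal of a row, Wei et al. [WLMZ23] found its exact $(\epsilon,\delta)$ curve and Lev et al. [LSS+25] found its Rényi curve. Fingerprinting gives lower bounds for closely related problems, up to constant or logarithmic factors [BUV14, DTTZ14, SU16, Nar23]. Under pure privacy the optimal error is known up to constants [dNM26]. As for leading constants, Gaussian noise is asymptotically optimal among additive noises for vector queries under mean squared error [WBP26]. To our knowledge, no algorithm was known to beat the constant of Analyze Gauss in spectral norm in the regime studied here, and no sharp lower bound was known.

**Our Contribution.** Write $\Lambda=\ln(1/\delta)$ and $\Gamma=B^2\sqrt{d\Lambda}/\epsilon$. We work in the regime
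$$d\to\infty,\qquad 0<\epsilon\le1,\qquad \ln(2/\epsilon)=o(\Lambda),\qquad \Lambda=o(d).\tag{R}$$
Let $\mathrm{OPT}$ be the infimum of all $t$ for which some $(\epsilon,\delta)$-private algorithm outputs, on every input, a matrix $M$ with $\|M-A^TA\|\le t$ with probability at least $2/3$. Define
$$\kappa(\tau)=\sqrt{1-\tfrac32\tau}+3\sqrt{\tfrac12\tau}\quad(0\le\tau\le\tfrac12),\qquad\qquad \kappa(\tau)=2\quad(\tau\ge\tfrac12).$$
This function increases continuously from 1 to 2.

**Theorem 1.1.** *Assume (R) and $n\ge n_0:=d^2\Lambda\ln^3(d)/\epsilon$. Then*
$$\kappa\Big(\frac{\ln(n/n_0)}{\Lambda}\Big)-o(1)\ \le\ \frac{\sqrt6}{\pi}\cdot\frac{\mathrm{OPT}}{\Gamma}\ \le\ \kappa\Big(\frac{\ln n}{\Lambda}\Big)+o(1).$$
*The upper bound holds for every $n$, and its error bound holds with probability 1. The two sides match whenever $\ln d=o(\Lambda)$ or $n\ge n_0/\sqrt\delta$.*

**Corollary 1.2.** *Assume (R). For every $\eta\in(0,1)$, some $(\epsilon,\delta)$-private algorithm always outputs an $(\eta,w)$-approximation with*
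$$w^2=\Big(\frac{\pi}{\sqrt6}\,\kappa\Big(\frac{\ln n}{\Lambda}\Big)+o(1)\Big)\frac{\Gamma}{\eta}.$$
*Every $(\epsilon,\delta)$-private algorithm that outputs one with probability $2/3$ needs $w^2\ge \mathrm{OPT}/\eta-nB^2$.*

For small $\eta$ and $\ln n=o(\Lambda)$, this coefficient is about 8.8 times smaller than the one displayed above. It is 2.2 times smaller than any analysis of the Gaussian projection can give. We reach it in three steps.

*1. The exact threshold for the Gaussian projection.* Section 3 gives a necessary and sufficient condition under replacement of a row, which is the model of [She15]. This is a modest extension of [WLMZ23], and it fixes the baseline.

*2. Additive noise with a flat spectrum.* The eigenvalues of Gaussian noise follow the semicircle law. Section 4 shows that a uniform spectrum reduces the error by the factor $\pi/\sqrt{12}$. Like Wishart noise, this amounts to appending random examples, but only $d$ of them.

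*3. Sampling from a reweighted density.* Section 5 lets the noise depend on the data. This gains the factor $2/\kappa$ when $\delta$ is much smaller than $1/n^2$.

Section 6 states the lower bound and compares the algorithms.

**Our proof technique.** All proofs are in the appendices. The privacy of high-dimensional noise is known to be governed by its Fisher information [DSZ21]. For our orthogonally invariant noise with spectral density $\nu$, the relevant quantity turns out to be Voiculescu's free Fisher information $\frac{4\pi^2}{3}\int\nu^3$ [Voi93]. On an interval, the uniform density minimizes it.

Additive noise loses privacy when it happens to align with the row being changed. If the dataset has few rows, we can suppress alignment with all of them while barely changing the output distribution. Rows that might be added are handled by maximizing the density over subsets of the data, in the spirit of Lipschitz extensions [BCSZ18]. Maurey's sampling argument [Pis81] bounds the mass of this maximum.

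The lower bound is a tracing attack with repeated rows, as in [SU16]. Two ingredients make it sharp. The first is the test statistic, the matrix logit of the error. The second is a chain of correlated rows, removed one at a time. If the algorithm is too accurate, then from some point on each removal increases the probability of a test event, until that probability exceeds 1.

## 2 Preliminaries and Notation

**Notation.** We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\overline{\operatorname{tr}}=\frac1d\operatorname{tr}$. Functions of symmetric matrices act on eigenvalues. Asymptotic notation may depend on parameters declared fixed, but never on the data. Under (R) we have $\Lambda\to\infty$, $e^{-\Omega(\Lambda)}=o(\epsilon)$ and $e^{-\Omega(d)}=o(\delta)$.

**Large Deviations.** We use the following case of the Gärtner–Ellis theorem [DZ98, Theorem 2.3.6]. Suppose $\Lambda\to\infty$ and random vectors $W$ in a fixed Euclidean space satisfy $\frac1\Lambda\ln\mathbb Ee^{\Lambda\langle\Theta,W\rangle}\to\sigma^2|\Theta|^2/2$ for every $\Theta$. Then $W$ has *rate* $I(x)=|x|^2/(2\sigma^2)$, in the sense that
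$$\limsup\tfrac1\Lambda\ln\Pr[W\in F]\le-\inf_FI,\qquad \liminf\tfrac1\Lambda\ln\Pr[W\in O]\ge-\inf_OI$$
for closed $F$ and open $O$. When $\sigma=0$, the rate is 0 at the origin and infinite elsewhere.

**Differential Privacy.** Two datasets are neighbors if one is obtained from the other by replacing a row. An algorithm is $(\epsilon,\delta)$-private [DMNS06, DKM+06] if $\Pr[\mathsf{ALG}(A)\in S]\le e^\epsilon\Pr[\mathsf{ALG}(A')\in S]+\delta$ for all neighbors $A,A'$ and all events $S$. For datasets that differ in $k$ rows, iterating gives
$$\Pr[\mathsf{ALG}(A)\in S]\le e^{k\epsilon}\big(\Pr[\mathsf{ALG}(A')\in S]+k\delta\big).\tag{1}$$

## 3 Ridge Regression — The Exact Threshold for the Gaussian Projection

For independent $X,X'\sim\chi^2_r$, define
$$\mathcal L=\frac\rho2\Big(X-\frac{X'}{1+\rho}\Big),\qquad \delta_r(\epsilon,\rho)=\mathbb E\big(1-e^{\epsilon-\mathcal L}\big)_+ .$$

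**Theorem 3.1.** *Let $r\ge1$, $d\ge2$, $\epsilon\ge0$, $w>0$ and $\rho=B^2/w^2$. On inputs with $\sigma_{\min}(A)\ge w$, publishing $RA$ is $(\epsilon,\delta_r(\epsilon,\rho))$-private. If $n>d\lceil w^2/B^2\rceil$, no smaller $\delta$ is valid. For $r\ge d$, the same holds for publishing a sample from the inverse-Wishart distribution $\mathcal W_d^{-1}(A^TA,r)$.*

*If $0<\epsilon\le1$, $\ln(2/\epsilon)=o(\Lambda)$ and $\Lambda=o(r)$, the threshold for $\delta_r\le\delta$ is $w^2=(1+o(1))B^2\sqrt{2r\Lambda}/\epsilon$.*

The proof uses the norm bound only for the replaced row, so it also covers data with $wI$ appended. Any further reduction of $w$ therefore needs a different algorithm.

## 4 Additive Noise with a Flat Spectrum — Regression with $d$ Additional Examples

Fix an integer $m\ge0$ and put
$$P(x)=c_m\sum_{j=0}^m\binom{2j}{j}\Big(\frac x2\Big)^{2j},\qquad \nu(x)=P(x)\sqrt{1-x^2},$$
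where $c_m$ makes $\nu$ a probability density on $[-1,1]$. The sum is a Taylor polynomial of $(1-x^2)^{-1/2}$, so $\nu$ approaches the uniform density as $m$ grows.

Let $V(0)=0$, and let $V'$ be the polynomial part of $2\pi P(z)\sqrt{z^2-1}$ at infinity, using the branch $\sqrt{z^2-1}\sim z$. Define a probability density $p$ on symmetric $d\times d$ matrices, and a constant $J$, by
$$p(Z)\propto e^{-U(Z)},\qquad U(Z)=\frac d2\operatorname{tr}V(Z),\qquad J=\iint\frac{V'(x)-V'(y)}{x-y}\,\nu(x)\nu(y)\,dx\,dy .$$
The case $m=0$ is Gaussian noise, with $J=4$. By Lemma A.2, $J\to\pi^2/3$ as $m\to\infty$.

> **Algorithm 1: Flat-spectrum noise.**
> *Input:* $A,B,\epsilon,\delta$, and fixed parameters $m$ and $\gamma,\lambda>0$.
> 1. Set $\alpha=\lambda\sqrt{J/2}\;\Gamma$.
> 2. Sample $Z$ from $p$ conditioned on $\|Z\|\le1+\gamma$.
> 3. Return $M=A^TA+\alpha Z$.

**Theorem 4.1.** *Assume (R) and $\lambda>2$. For large $d$, Algorithm 1 is $(\epsilon,\delta)$-private for every $n$. Its error is always at most $(1+\gamma)\alpha$.*

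The matrix $N=\alpha(Z+(1+2\gamma)I)$ is positive definite. Up to a known shift, the algorithm therefore appends the $d$ rows of $N^{1/2}$ to the data. Here $\|N\|=O(\Gamma)$. The Wishart algorithm of [She15] appends about $d+28\Lambda/\epsilon^2$ rows, and its noise has norm of order $B^2(d+\Lambda/\epsilon^2)$.

## 5 Sampling from a Reweighted Density

Let $x_1,\dots,x_n$ be the rows of $A$. Keep $\alpha$ as above and put $u=\epsilon/\lambda$. The *score* of row $i$ at a symmetric matrix $Y$ is
$$\ell_i(Y)=\frac{d}{2\alpha u}\,x_i^TV'(Y)x_i .$$
To first order, $u\ell_i$ is the privacy loss from deleting row $i$. For $0<a\le b$ we penalize scores above $a$ by
$$\psi(s)=\int_a^{\max(a,s)}(b-t)_+\,dt .$$
A maximum over no rows is $-\infty$ and has penalty 0.

> **Algorithm 2: Reweighted flat-spectrum noise.**
> *Input:* $A,B,\epsilon,\delta$, and fixed parameters $m,\gamma,\lambda,a,b$.
> 1. Set $k=\lceil(\Lambda/u)(d/\Lambda)^{1/4}\rceil$.
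> 2. For symmetric $M$ and $T\subseteq[n]$, put $Y_T=\big(M-\sum_{i\notin T}x_ix_i^T\big)/\alpha$ and
> $$f_T(M)=p(Y_T)\exp\Big(-au|T|-\Lambda\,\psi\big(\max_{i\notin T}\ell_i(Y_T)\big)\Big).$$
> 3. Return $M$ sampled with density proportional to
> $$q_A(M)=\mathbf 1\big[\|Y_\emptyset\|\le1+\gamma\big]\max_{|T|\le k}f_T(M).$$

**Theorem 5.1.** *Assume (R), $0<a\le b$, and*
$$\limsup\frac{\ln n}{\Lambda}<\frac{a^2}2,\qquad a^2-ab+b^2>1,\qquad\lambda>a+b .$$
*For large $d$, Algorithm 2 is $(\epsilon,\delta)$-private. Its error is always at most $(1+\gamma)\alpha$.*

When $\ln n=o(\Lambda)$ we can take $a$ near 0 and $b,\lambda$ near 1. This halves the noise of Algorithm 1.

## 6 Comparison to Analyze Gauss and to Arbitrary Algorithms

**Theorem 6.1.** *Assume (R) and $n\ge n_0$. Then*
$$\mathrm{OPT}\ge\Big(\kappa\Big(\frac{\ln(n/n_0)}{\Lambda}\Big)-o(1)\Big)\frac{\pi}{\sqrt6}\,\Gamma .$$

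Data-independent additive noise that is private for one $n$ is private for all $n$. Taking $n$ large shows that Algorithm 1 is asymptotically optimal among all such noises.

The table lists $\eta w^2/\Gamma$ under (R), for $\eta\to0$. For the algorithms other than the projection, this is the spectral error divided by $\Gamma$.

| Algorithm | Leading constant |
|---|---|
| Gaussian projection, as in [She15, §3] | $8\sqrt2\approx11.31$ |
| Centered Wishart noise, as in [She15, §4] | at least $4\sqrt7\approx10.58$ |
| Gaussian projection, as in [She15, App. B] | $4\sqrt2\approx5.66$ |
| Gaussian projection, exact calibration (Theorem 3.1) | $2\sqrt2\approx2.83$ |
| Analyze Gauss, exact calibration | $2\sqrt2\approx2.83$ |
| Algorithm 1, optimal for $n\ge n_0/\sqrt\delta$ | $2\pi/\sqrt6\approx2.57$ |
| Algorithm 2, optimal for $n\ge n_0$ and $\ln n=o(\Lambda)$ | $\pi/\sqrt6\approx1.28$ |

The baseline entries use the classical spectral edges of Wishart and Wigner matrices. For Analyze Gauss, replacing a row can change an off-diagonal entry by $B^2$. These entries therefore need standard deviation $(1-o(1))B^2\sqrt{2\Lambda}/\epsilon$ [BW18], which gives $2\sqrt2$. Theorem 4.1 with $m=0$ attains this value.

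**Discussion.** Our constants are asymptotic, and we do not claim that Algorithm 2 runs in polynomial time. The optimal constant remains open for $n<n_0$. It also remains open when $1/\delta$ is polynomial in $d$ and $n_0\le n<n_0/\sqrt\delta$, where our bounds differ by a factor of at most $2+o(1)$. Some upper restriction on $\Lambda$ is necessary: for $\Lambda\gg d$, pure privacy already allows error $O(B^2d/\epsilon)=o(\Gamma)$ [dNM26].

## References

- [AGZ10] G. Anderson, A. Guionnet, O. Zeitouni. *An Introduction to Random Matrices.* Cambridge University Press, 2010.
- [BBDS12] J. Blocki, A. Blum, A. Datta, O. Sheffet. The Johnson–Lindenstrauss transform itself preserves differential privacy. FOCS 2012.
- [BCSZ18] C. Borgs, J. Chayes, A. Smith, I. Zadik. Private algorithms can always be extended. arXiv:1810.12518.
- [BG13] G. Borot, A. Guionnet. Asymptotic expansion of β matrix models in the one-cut regime. *Comm. Math. Phys.*, 2013. arXiv:1107.1167.
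- [BUV14] M. Bun, J. Ullman, S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC 2014.
- [BW18] B. Balle, Y.-X. Wang. Improving the Gaussian mechanism for differential privacy. ICML 2018.
- [DKM+06] C. Dwork, K. Kenthapadi, F. McSherry, I. Mironov, M. Naor. Our data, ourselves. EUROCRYPT 2006.
- [DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- [dNM26] T. d'Orsi, G. Novikov, W. McKelvie. Settling pure differentially private covariance estimation. arXiv:2612.11336.
- [DSZ21] J. Dong, W. Su, L. Zhang. A central limit theorem for differentially private query answering. NeurIPS 2021.
- [DTTZ14] C. Dwork, K. Talwar, A. Thakurta, L. Zhang. Analyze Gauss. STOC 2014.
- [DZ98] A. Dembo, O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.
- [LSS+25] O. Lev, V. Srinivasan, M. Shenfeld, K. Ligett, A. Sekhari, A. Wilson. The Gaussian mixing mechanism. arXiv:2505.24603.
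- [Nar23] S. Narayanan. Better and simpler lower bounds for differentially private statistical estimation. arXiv:2310.06289.
- [Pis81] G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, 1980–81.
- [She15] O. Sheffet. Private approximations of the 2nd-moment matrix using existing techniques in linear regression. arXiv:1507.00056.
- [SU16] T. Steinke, J. Ullman. Between pure and approximate differential privacy. *J. Privacy and Confidentiality*, 2016.
- [Voi93] D. Voiculescu. The analogues of entropy and of Fisher's information measure in free probability theory, I. *Comm. Math. Phys.*, 1993.
- [WBP26] Y. Wei, A. Bienstock, A. Polychroniadou. Asymptotic optimality of the high-dimensional Gaussian mechanism and improved low-dimensional mechanisms for differential privacy. arXiv:2606.08681.
- [WLMZ23] Y. Wei, Y. Lu, M. Magdon-Ismail, V. Zikas. The normal distributions indistinguishability spectrum and its application to privacy-preserving machine learning. arXiv:2309.01243.

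## A Useful Lemmas

**Fact A.1** ([AGZ10, Theorem 2.6.1]; [BG13, Theorem 1.1 and Proposition 2.1]). *Let $V$ be a fixed polynomial of positive even degree with positive leading coefficient. Let $\nu$ be a probability density with support $[-1,1]$. Suppose that $V(x)/2-\int\ln|x-y|\,\nu(y)\,dy$ is constant on $[-1,1]$ and strictly larger elsewhere. Let the real symmetric matrix $Z$ have density proportional to $\exp(-\frac d2\operatorname{tr}V(Z))$. Then, for fixed $\zeta>0$ and bounded continuous $f$, with probability $1-e^{-\Omega(d)}$ we have $\|Z\|\le1+\zeta$ and $|\overline{\operatorname{tr}}f(Z)-\int f\nu|\le\zeta$.*

**Lemma A.2.** *For $V,\nu,p,J$ as in Section 4, $J=\frac{4\pi^2}3\int\nu^3$, and $J\to\pi^2/3$ as $m\to\infty$. Fix $m$, an integer $l\ge0$ and $\zeta>0$. For any $x,x'$ in the unit ball, with probability $1-e^{-\Omega(d)}$ a sample $Z\sim p$ satisfies*
$$\|Z\|\le1+\zeta,\qquad \Big|x^TZ^lx'-\langle x,x'\rangle\int t^l\nu(t)\,dt\Big|\le\zeta .$$

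*Proof.* The function $F(z)=V'(z)/2-\pi P(z)\sqrt{z^2-1}$ is analytic off $[-1,1]$ and is $O(1/z)$ at infinity. Its boundary values are $F(x\pm i0)=V'(x)/2\mp i\pi\nu(x)$. Cauchy's formula gives $F(z)=\int\frac{\nu(y)}{z-y}dy$.

The function in Fact A.1 therefore has derivative $V'/2-\operatorname{Re}F$. This vanishes on $(-1,1)$ and equals $\pi P(x)\operatorname{sgn}(x)\sqrt{x^2-1}$ outside. Since $P>0$, Fact A.1 applies.

Given the eigenvalues of $Z$, its eigenbasis is Haar distributed. Concentration on the sphere shows that $x^TZ^lx$ is within any fixed tolerance of $\|x\|^2\,\overline{\operatorname{tr}}Z^l$, with probability $1-e^{-\Omega(d)}$. Polarization gives the claim for $x,x'$.

On $(-1,1)$ we have $\mathrm{p.v.}\int\frac{\nu(y)}{x-y}dy=V'(x)/2$, so symmetry gives $J=\int V'^2\nu$. Since $F^3=O(z^{-3})$, its integral around $[-1,1]$ vanishes. Hence
$$0=\int\operatorname{Im}\big(V'/2+i\pi\nu\big)^3=\frac{3\pi}4J-\pi^3\int\nu^3 .$$
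Finally, $\nu\le c_m$, and monotone convergence gives $c_m\to1/2$ and $\nu\to1/2$ on $(-1,1)$. So $\int\nu^3\to1/4$. ∎

For symmetric $Y$ with $\|Y\|<1$, define
$$g(Y)=\ln\frac{I+Y}{I-Y},\qquad G(Y)=g(Y)-\overline{\operatorname{tr}}\,g(Y)\cdot I,\qquad R_t(Y)=(I-tY)^{-1},$$
$$\sigma(Y)=\big(\overline{\operatorname{tr}}\,G(Y)^2\big)^{1/2},\qquad D(Y)=\frac{\sqrt3}{\pi}\int_{-1}^1\big(\overline{\operatorname{tr}}R_t(Y)\big)^2dt .$$
Since $g(Y)=\int_{-1}^1YR_t(Y)\,dt$, the resolvent identity gives
$$g(Y')-g(Y)=\int_{-1}^1R_t(Y')\,(Y'-Y)\,R_t(Y)\,dt.\tag{2}$$
The next lemma is the source of the sharp constant in the lower bound.

**Lemma A.3.** *$D(Y)\ge\sigma(Y)$ and $D(Y)\ge\pi/(2\sqrt3)$.*

*Proof.* The kernel
$$\mathcal K(x,y)=\frac{g(x)-g(y)}{x-y}=\int_{-1}^1\frac{dt}{(1-tx)(1-ty)}$$
is positive semidefinite. Let $\mu$ be the empirical eigenvalue distribution of $Y$, and let $\mu_0$ be uniform on $[-1,1]$. Substituting $x=\tanh\frac z2$ and $y=\tanh\frac{z-v}2$, so that $g(x)=z$, gives
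$$\int\mathcal K(x,y)\,d\mu_0(y)=\frac14\int_{\mathbb R}v\Big(\coth\frac v2-\tanh\frac{v-z}2\Big)dv=\frac{\pi^2+g(x)^2}{4}.$$
For the last equality, split the bracket into $\coth\frac v2-\operatorname{sgn}v$, then $\operatorname{sgn}v-\operatorname{sgn}(v-z)$, then $\operatorname{sgn}(v-z)-\tanh\frac{v-z}2$. The three integrals are $2\pi^2/3$, $z^2$ and $\pi^2/3$.

Under $\mu_0$, the variable $g$ is standard logistic, so $\int g^2d\mu_0=\pi^2/3$ and $\iint\mathcal K\,d\mu_0\,d\mu_0=\pi^2/3$. Expanding $\iint\mathcal K\,d(\mu-\mu_0)\,d(\mu-\mu_0)\ge0$ yields
$$\frac{\pi}{\sqrt3}D(Y)=\iint\mathcal K\,d\mu\,d\mu\ \ge\ \frac{\pi^2}6+\frac12\int g^2d\mu\ \ge\ \frac{\pi^2}6+\frac{\sigma(Y)^2}2 .$$
The right side is at least $\pi^2/6$, and at least $\pi\sigma(Y)/\sqrt3$ by AM–GM. ∎

**Lemma A.4.** *Assume (R). Let $Q$ have a fixed number of independent $\mathcal N(0,I_d/d)$ columns, and let $F$ be symmetric with $\|F\|=O(1)$.*

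1. *For fixed $\zeta>0$, $\|Q^TFQ-\overline{\operatorname{tr}}F\cdot I\|\le\zeta$ with probability $1-e^{-\Omega(d)}$.*
2. *If $\operatorname{tr}F=0$ and $\overline{\operatorname{tr}}F^2\to\sigma^2$, then $W=\sqrt{d/(2\Lambda)}\,Q^TFQ$ has rate $\|W\|_F^2/(2\sigma^2)$.*

*Proof.* Diagonalize $F$, with eigenvalues $f_i$. Part 1 is Bernstein's inequality for each entry. For part 2, let $\Theta$ be symmetric with eigenvalues $\theta_j$. Since $\sum_if_i=0$ and $\Lambda=o(d)$,
$$\frac1\Lambda\ln\mathbb Ee^{\Lambda\langle\Theta,W\rangle}=-\frac1{2\Lambda}\sum_{i,j}\ln\Big(1-\sqrt{2\Lambda/d}\;\theta_jf_i\Big)\to\frac{\sigma^2\|\Theta\|_F^2}2 .\qquad∎$$

## B Privacy Theorems

### B.1 Proof of Theorem 3.1

Let $\Sigma,\Sigma'\succeq w^2I$ be the 2nd-moment matrices of two neighbors. The rows of $RA$ are independent samples from $\mathcal N(0,\Sigma)$. We have $\Sigma\preceq\Sigma'+B^2I\preceq(1+\rho)\Sigma'$, and likewise with the roles exchanged. Also, $\Sigma-\Sigma'$ has at most one positive and one negative eigenvalue. By simultaneous diagonalization, an invertible change of coordinates turns the pair into
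$$\operatorname{diag}(1+\rho_1,1,1,\dots,1),\qquad\operatorname{diag}(1,1+\rho_2,1,\dots,1),\qquad 0\le\rho_1,\rho_2\le\rho .$$

Consider the random map $z\mapsto\sqrt{\rho_i/\rho}\,z+\sqrt{1-\rho_i/\rho}\,\mathcal N(0,1)$. It preserves $\mathcal N(0,1)$ and sends $\mathcal N(0,1+\rho)$ to $\mathcal N(0,1+\rho_i)$. So every pair is a post-processing of the pair with $\rho_1=\rho_2=\rho$. This also shows that $\delta_r$ is monotone in $\rho$.

For that pair, the log-likelihood ratio of $r$ samples is $\frac{\rho}{2(1+\rho)}\sum_j(z_{j1}^2-z_{j2}^2)$. Under the first distribution it has the law of $\mathcal L$, so the least valid $\delta$ is $\delta_r(\epsilon,\rho)$. The pair occurs when the common rows have 2nd-moment matrix $w^2I$ and the differing rows are $Be_1$ and $Be_2$. For this, $d\lceil w^2/B^2\rceil$ common rows suffice.

The inverse of an inverse-Wishart sample is the scatter matrix of $r$ samples from $\mathcal N(0,\Sigma^{-1})$, and the scatter matrix is a sufficient statistic. After rescaling coordinates, the inverses of the two diagonal matrices are the same matrices in the opposite order. So the same conclusion holds.

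Finally, put $\rho=\epsilon/(c\sqrt{2r\Lambda})$ with $c>0$ fixed. The $\chi^2$ moment generating function gives $\frac1\Lambda\ln\mathbb Ee^{t\Lambda\mathcal L/\epsilon}\to t^2/(4c^2)$. Hence $\Pr[\mathcal L>x\epsilon]=\delta^{c^2x^2+o(1)}$ for fixed $x>0$. For every fixed $\theta>0$,
$$(1-e^{-\theta\epsilon})\Pr[\mathcal L>(1+\theta)\epsilon]\le\delta_r\le\Pr[\mathcal L>\epsilon].$$
Since $\epsilon=\delta^{o(1)}$, we get $\delta_r=\delta^{c^2+o(1)}$. The threshold is $c=1$. ∎

### B.2 Estimates Common to Algorithms 1 and 2

Scale so that $B=1$. Let $A'$ be $A$ with $x_1$ replaced by $x_0$. Put
$$h_i=\frac{x_ix_i^T}{\alpha},\qquad h_T=\sum_{i\in T}h_i,\qquad K=\frac\Lambda u,\qquad\omega=\frac uK=\frac{dJ}{2\alpha^2}.$$
Then $u\,\ell_i(Y)=\langle\nabla U(Y),h_i\rangle$ and $K^2\omega=\Lambda$. Also $K\to\infty$, $k/K\to\infty$ and $k/\alpha\to0$. Let $H_Y$ denote the Hessian of $U$ at $Y$.

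**Lemma B.1.** *Fix $\zeta\in(0,\frac12)$, and let $\mathcal I$ be a set of $e^{o(d)}$ row indices. There is a set $\mathcal G\subseteq\{\|Y\|\le1+\gamma/2\}$ with $p(\mathcal G)=1-e^{-\Omega(d)}$ such that, for large $d$, every $Y$ within spectral distance $O(k/\alpha)$ of $\mathcal G$ satisfies*
$$\big|H_Y(h_i,h_j)-\omega\langle x_i,x_j\rangle^2\big|\le\zeta\omega\qquad(i,j\in\mathcal I).$$

*Proof.* Write $V'(x)=\sum_lv_lx^l$, and let $\nu_s$ be the $s$-th moment of $\nu$. Then
$$H_Y(h_i,h_j)=\frac d{2\alpha^2}\sum_lv_l\sum_{s+t=l-1}(x_i^TY^sx_j)(x_i^TY^tx_j),\qquad J=\sum_lv_l\sum_{s+t=l-1}\nu_s\nu_t .$$
Let $\mathcal G$ be the set where Lemma A.2 holds, with a small enough fixed tolerance, for all pairs in $\mathcal I$ and all powers up to $2m$. A union bound gives its probability. Moving $Y$ by $o(1)$ changes each factor by $o(1)$. ∎

We call such $Y$ *near* $\mathcal G$. For these $Y$ we have $-\zeta\omega\le H_Y(h_i,h_j)\le(1+\zeta)\omega$, and Taylor's theorem gives
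$$\ln\frac{p(Y)}{p(Y+h_1-h_0)}\le u\big(\ell_1(Y)-\ell_0(Y)\big)+2\omega,\tag{3}$$
$$\ln\frac{p(Y)}{p(Y+h_1)}\le u\,\ell_1(Y)+\omega,\qquad \ell_i(Y+h_1)\le\ell_i(Y)+\frac{1+\zeta}K.\tag{4}$$
For fixed $s,t\ge0$, let $\Delta=K(sh_i-th_j)$. Then $\langle\nabla U(Y),\Delta\rangle=\Lambda(s\ell_i-t\ell_j)$, and $H(\Delta,\Delta)\le(1+2\zeta)\Lambda(s^2+t^2)$ near $\mathcal G$. Therefore
$$s\ell_i(Y)-t\ell_j(Y)\ge s^2+t^2\quad\Longrightarrow\quad p(Y)\le e^{-(1-2\zeta)\Lambda(s^2+t^2)/2}\,p(Y-\Delta).\tag{5}$$

Both algorithms sample from an unnormalized density $q_A$, which we integrate in the variable $M/\alpha$. It suffices to prove two statements for all neighbors:

- **(a)** The total mass of $q_A$ is $1+o(\epsilon)$.
- **(b)** For a constant $\lambda'<\lambda$, we have $q_A\le e^{\lambda'u}q_{A'}$ outside a set of $q_A$-mass $o(\delta)$.

After normalization, these give $\big((\lambda'/\lambda+o(1))\epsilon,\ o(\delta)\big)$-privacy.

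### B.3 Privacy Proof for Algorithm 1

Fix $b\in(1,\lambda/2)$ and $\zeta$ with $(1-2\zeta)b^2>1$, and take $\mathcal I=\{0,1\}$. Here $q_A=p(Y)\mathbf 1[\|Y\|\le1+\gamma]$ with $Y=(M-A^TA)/\alpha$. Statement (a) follows from Lemma A.2.

The complement of $\mathcal G$ has mass $o(\delta)$. For $Y\in\mathcal G$ we have $q_{A'}=p(Y+h_1-h_0)$. If $\ell_1-\ell_0\le2b$, then (3) gives $q_A\le e^{(2b+o(1))u}q_{A'}$. By (5) with $s=t=b$, the rest of $\mathcal G$ has mass at most $e^{-(1-2\zeta)b^2\Lambda}=o(\delta)$. This proves (b) and Theorem 4.1. ∎

### B.4 Privacy Proof for Algorithm 2

Fix $0<a_0<a_1<a$ with $\limsup(\ln n)/\Lambda<a_0^2/2$. Choose $\zeta$ so small that
$$(1+\zeta)a_0<a_1,\qquad(1-2\zeta)a^2>a_0^2,\qquad(1-2\zeta)(a^2-ab+b^2)>1,\qquad a+b+\zeta b<\lambda .$$
Take $\mathcal I=\{0,\dots,n\}$. Put $N=e^{a_0^2\Lambda/2}$ and $L=\lceil a_0K\rceil$, so that $n/N=e^{-\Omega(\Lambda)}=o(\epsilon)$. Define
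$$\bar p(Y)=\sum_{S\subseteq[n]}N^{-|S|}\,p(Y+Lh_S),\qquad\text{so that}\qquad\int\bar p=(1+1/N)^n=1+o(\epsilon).$$

**Lemma B.2.** *If $Y$ is near $\mathcal G$ and $|T|\le k$, then $e^{-a_1u|T|}\,p(Y+h_T)\le\bar p(Y)$.*

*Proof.* Split $T$ into blocks of size $L$ and at most one smaller block. Independently from each block select at most one index, each index having probability $1/L$. Let $S$ be the selected set and $\Delta=Lh_S-h_T$. Then
$$\mathbb E\Delta=0,\qquad\mathbb E|S|=\frac{|T|}L,\qquad\|\Delta\|\le\frac{2k+L}\alpha=o(1),\qquad\mathbb E\|\Delta\|_F^2\le\frac{L|T|}{\alpha^2}.$$
Let $H$ be the Hessian at $Y+h_T$. By independence of the blocks and Lemma B.1,
$$\mathbb E\,H(\Delta,\Delta)=\sum_{\text{blocks }\beta}\Big(L\sum_{i\in\beta}H(h_i,h_i)-\sum_{i,j\in\beta}H(h_i,h_j)\Big)\le(1+2\zeta)L\omega|T| .$$
Since $V$ is a fixed polynomial, the third-order Taylor remainder of $U$ is $O(d\,\|\Delta\|\,\|\Delta\|_F^2)$. Its expectation is $o(L\omega|T|)$. Hence
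$$\mathbb E\ln\frac{N^{-|S|}\,p(Y+Lh_S)}{p(Y+h_T)}\ \ge\ -|T|\Big(\frac{(1+2\zeta+o(1))L\omega}2+\frac{\ln N}L\Big)=-(1+\zeta+o(1))\,a_0u|T| .$$
Some $S$ attains at least the expectation, and its term in $\bar p$ gives the claim. ∎

Write $Y=Y_\emptyset$, so that $Y_T=Y+h_T$.

*Outside $\mathcal G$.* On matrices of bounded norm, $|\langle\nabla U,h_i\rangle|=O(d/\alpha)$. So $q_A\le e^{O(dk/\alpha)}p(Y)=e^{o(d)}p(Y)$ everywhere. The set $\{Y\notin\mathcal G\}$ therefore has $q_A$-mass $e^{-\Omega(d)}$.

*Proof of (a).* On $\mathcal G$, Lemma B.2 gives $q_A\le\bar p(Y)$, so the mass is at most $1+o(\epsilon)$. Conversely, $q_A\ge p(Y)$ whenever $Y\in\mathcal G$ and all scores $\ell_i(Y)$ are at most $a$. By (5) with $s=a$ and $t=0$, each set $\mathcal G\cap\{\ell_i>a\}$ has $p$-mass at most $1/N$. So the mass is at least $1-n/N-e^{-\Omega(d)}=1-o(\epsilon)$.

*Proof of (b).* Let $Y\in\mathcal G$. The indicators in $q_A$ and $q_{A'}$ both equal 1. Let $T$ attain the maximum in $q_A(M)$, and abbreviate $\ell_i=\ell_i(Y_T)$ and $s=\max_{i\in[n]\setminus T}\ell_i$. There are five cases.

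1. *$1\in T$.* The same set of positions gives the same value for $A'$. So $q_A\le q_{A'}$.

2. *$1\notin T$ and $|T|=k$.* Lemma B.2 gives $q_A\le e^{-(a-a_1)uk}\,\bar p(Y)$. Since $uk/\Lambda\to\infty$, these outputs have mass $o(\delta)$.

3. *$1\notin T$, $|T|<k$ and $\ell_1\le b$.* Compare with the set $T\cup\{1\}$ for $A'$. By (4), the maximal score rises by at most $(1+\zeta)/K$. Since $s\ge\ell_1$, the slope of $\psi$ on $[s,\infty)$ is at most $\min(b-\ell_1,b)$. Using $\Lambda/K=u$,
$$\frac1u\ln\frac{q_A}{q_{A'}}\le a+\ell_1+\frac1K+(1+\zeta)\min(b-\ell_1,b)\le a+b+\zeta b+o(1).$$

4. *$1\notin T$, $\ell_1>b$ and $\ell_1-\ell_0\le a+b$.* Use the same $T$ for $A'$. The penalty $\psi(s)$ already has its maximal value $(b-a)^2/2$, so it cannot increase. By (3), $\ln(q_A/q_{A'})\le(a+b+o(1))u$.

5. *$1\notin T$, $\ell_1>b$ and $\ell_1-\ell_0>a+b$.* Now $b\ell_1-a\ell_0=(b-a)\ell_1+a(\ell_1-\ell_0)\ge a^2+b^2$. Let $\Delta=K(bh_1-ah_0)$, which does not depend on $M$ or $T$. Apply (5) at $Y_T$, include the penalty $(b-a)^2/2$, and apply Lemma B.2 at $Y-\Delta$. This gives
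$$q_A(M)\le e^{-(1-2\zeta)(a^2-ab+b^2)\Lambda}\,\bar p(Y-\Delta).$$
So these outputs have mass $o(\delta)$.

This proves (b) and Theorem 5.1. ∎

## C Utility Theorems

We first prove Theorem 6.1. The letters $\alpha,\lambda,a,k,L,N$ are redefined for this purpose.

### C.1 The Hard Instance

Suppose the theorem fails. Pass to a subsequence on which it fails by a constant and $\ln(n/n_0)/\Lambda\to\tau\in[0,\infty]$. Since $\mathrm{OPT}$ scales as $B^2$, there are constants $B>1$, $\theta<1$ and $0<\lambda<\kappa(\tau)$, and private algorithms for rows of norm at most $B$, whose error is at most $\theta\alpha$ with probability $2/3$. Here
$$\alpha=\lambda\,\frac{\pi}{\sqrt6}\,\frac{\sqrt{d\Lambda}}{\epsilon}.$$
We may assume that the algorithm outputs a symmetric matrix, permutes its input rows at random, and replaces rows longer than $B$ by zero. It is then private on arbitrary inputs.

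*Constants.* Choose $a\in[0,\lambda/2]$ and $s>0$ such that
$$a^2+(\lambda-a)(\lambda-2a)+2\lambda s<1,\qquad\text{and either }a=0\text{ or }\frac{a^2}2+as<\tau.\tag{6}$$
To see that this is possible, consider $a^2+(\lambda-a)(\lambda-2a)=\lambda^2-3a\lambda+3a^2$ at $a=\min(\sqrt{2\tau},\lambda/2)$. If $a=\lambda/2$, it equals $\lambda^2/4<1$. Otherwise, as a function of $\lambda$, it increases on $[2a,\kappa(\tau)]$ and reaches 1 at $\kappa(\tau)$. Now decrease $a$ slightly if it is positive, and take $s$ small.

Let $L_1$ be the least integer with $z:=a+L_1s>\lambda-a$. Fix an integer $L$ with $(L-L_1)\,s\,(z+a-\lambda)>1$. Put
$$(c_j,\beta_j)=(1,0)\quad\text{for }j<L_1,\qquad\qquad(c_j,\beta_j)=\Big(\frac z{z+s},\,zs\Big)\quad\text{for }L_1\le j<L .$$

*Data.* A *chain* is built from independent vectors $e_0,\dots,e_L\sim\mathcal N(0,I/d)$ by
$$x_L=e_L,\qquad x_j=\sqrt{1-c_j}\,e_j+\sqrt{c_j}\,x_{j+1}.$$
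Let $Q_j$ be the matrix with columns $e_j,\dots,e_L$. Then $x_j=Q_j\xi_j$, where $\xi_L=1$ and $\xi_j=(\sqrt{1-c_j},\sqrt{c_j}\,\xi_{j+1})$ are fixed unit vectors. Set
$$k=\lceil\lambda s\Lambda/\epsilon\rceil,\qquad N=\big\lceil(d\ln d)^2e^{\Lambda(a^2/2+as)}\big\rceil .$$

The dataset $A_0$ contains $k$ copies of each of $x_0,\dots,x_{L-1}$ from each of $N$ independent chains. It also contains $k$ copies of each of $N$ further independent $\mathcal N(0,I/d)$ vectors, called *singles*. By (6) this takes at most $n$ rows, and the remaining rows are zero. Since $N=e^{o(d)}$, all rows have norm at most $B$ with probability $1-o(1)$.

From now on $x_j,e_j,Q_j$ refer to the first chain. Obtain $A_{j+1}$ from $A_j$ by replacing the $k$ copies of $x_j$ with $k$ copies of a new independent single $y_j$. Let $\Pr_j$ be the joint law of all these vectors and of the output $M$ on input $A_j$. Put $Y_j=(M-A_j^TA_j)/\alpha$.

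*Fixing the spectrum.* The pair $(\sigma(Y),D(Y))$ is bounded on $\{\|Y\|\le\theta\}$. So there is a square of side $1/\Lambda$ such that the set $\mathcal Y_0$ of matrices with $\|Y\|\le\theta$ and pair in that square satisfies $\Pr_0[Y_0\in\mathcal Y_0]=\Omega(\Lambda^{-2})$. On a further subsequence the squares converge to a point $(\sigma,D)$. By Lemma A.3, $D\ge\sigma$ and $D>0$.

Let $\mathcal Y_j$ be the set of symmetric matrices within spectral distance $j(\Lambda/d)^{1/4}$ of $\mathcal Y_0$. On $\mathcal Y_L$, the maps $G$ and $R_t$ are uniformly bounded and Lipschitz, by (2) and the resolvent identity. In particular $(\sigma(Y),D(Y))\to(\sigma,D)$ uniformly on $\mathcal Y_L$. Lemma A.4 holds for every sequence of matrices, so its bounds for $F=G(Y)$ are uniform on $\mathcal Y_L$.

*Test events.* For a matrix $Q$ with $d$ rows, let
$$W(Y,Q)=\sqrt{\frac d{2\Lambda}}\;Q^TG(Y)Q .$$
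Call $Q$ *$\zeta$-generic* for $Y$ if $\|Q^TFQ-\overline{\operatorname{tr}}F\cdot I\|\le\zeta$ holds for $F=G(Y)^2$ and for every $F=R_t(Y)$ with $|t|\le1$. The case $t=0$ bounds $\|Q\|$. For fixed $Y\in\mathcal Y_L$, a Gaussian $Q$ is $\zeta$-generic with probability $1-e^{-\Omega(d)}$, by Lemma A.4 and a finite net of values of $t$.

Define $X_0=\sigma a$ and $X_{j+1}=c_j(X_j+sD)$. Since $D\ge\sigma$, induction gives $X_j\ge\sigma z$ for $j\ge L_1$. Let $E_j(\zeta)$ be the event that
$$Y_j\in\mathcal Y_j,\qquad Q_j\text{ is }\zeta\text{-generic for }Y_j,\qquad\big\|W(Y_j,Q_j)-X_j\xi_j\xi_j^T\big\|\le\zeta .$$
Its exponent is
$$I_j=\sup_{\zeta>0}\ \limsup_{d\to\infty}\ -\frac1\Lambda\ln\Pr\nolimits_j[E_j(\zeta)]\ \ge0 .$$
We will derive the contradiction $I_L<0$.

### C.2 Proof of Theorem 6.1

**Claim C.1.** *Fix a small enough $\zeta>0$ and $j\le L$. With probability at least $1-e^{-d}$, the following hold.*

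1. *For every $Y\in\mathcal Y_0$, at least an $e^{-\Lambda(a^2/2+o(1))}$ fraction of the chains have a matrix $Q=(e_0,\dots,e_L)$ that is $\zeta$-generic for $Y$ and satisfies $\|W(Y,Q)-X_0\xi_0\xi_0^T\|\le\zeta$.*
2. *For every $Y\in\mathcal Y_L$, at most a $2e^{-\Lambda(a^2/2+as)}$ fraction of the singles $y$ in $A_j$ satisfy $\|y\|\le2$ and $W(Y,y)\le-\sigma a-sD+\zeta$.*

*Proof.* Each of $\mathcal Y_0$ and $\mathcal Y_L$ has a $(1/d)$-net of size at most $(3d)^{d^2}$. For bounded $Q$, moving $Y$ by $1/d$ changes all the quantities involved by $o(1)$. So it suffices to treat net points, with tolerance $\zeta/2$ in part 1 and $2\zeta$ in part 2.

By Lemma A.4, a given chain qualifies with probability at least $e^{-\Lambda(a^2/2+o(1))}$. If $a=0$, it qualifies with probability $1-o(1)$. In both cases the expected number of qualifying chains is at least $(d\ln d)^2/2$.

For a single, the rate of the event is $(\sigma a+sD-2\zeta)^2/(2\sigma^2)$, which is infinite if $\sigma=0$. Since $D\ge\sigma$, this exceeds $a^2/2+as$ for small $\zeta$. So the probability is at most $e^{-\Lambda(a^2/2+as)}$.

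In both parts, Chernoff's bound gives failure probability $e^{-\Omega((d\ln d)^2)}$ at each net point. A union bound finishes the proof. ∎

The chains are exchangeable, and $Y_0$ does not depend on their order. So $\Pr_0[E_0(\zeta)]$ is the expectation of $\mathbf 1[Y_0\in\mathcal Y_0]$ times the fraction of qualifying chains. Part 1 gives
$$I_0\le a^2/2.\tag{7}$$

**Claim C.2.** *If $j<L$ and $I_j+a^2/2+\lambda s<1$, then $I_{j+1}\le I_j+(\lambda-a)s-\beta_j$.*

*Proof.* Fix a small $\zeta$ and let $Q=(Q_j,y_j)$. Let $\mathcal F$ be the event that $E_j(\zeta)$ holds, $Q$ is $2\zeta$-generic for $Y_j$, and $|W(Y_j,y_j)+\sigma a|\le\zeta$.

*Before the replacement.* Under $\Pr_j$, the vector $y_j$ is independent of $(Y_j,Q_j)$. On $E_j(\zeta)$, the cross terms $y_j^TFQ_j$ are conditionally Gaussian with variance $O(1/d)$. Together with Lemma A.4, this gives
$$\Pr\nolimits_j[\mathcal F]\ge e^{-\Lambda(a^2/2+o(1))}\Pr\nolimits_j[E_j(\zeta)].$$
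Apply (1) conditionally on all the vectors. We have $k\epsilon=(\lambda s+o(1))\Lambda$ and $k\delta=e^{-\Lambda(1-o(1))}$. By the hypothesis of the claim, the term $k\delta$ is negligible. Hence
$$\Pr\nolimits_{j+1}[\mathcal F]\ge e^{-\Lambda(I_j+a^2/2+\lambda s+o(1))}.\tag{8}$$

*The effect of the replacement.* We have $Y_{j+1}=Y_j+\frac k\alpha QSQ^T$, where $S$ is block diagonal with blocks $\xi_j\xi_j^T$ and $-1$. On $\mathcal F$ this perturbation has rank at most 2 and norm $O(\sqrt{\Lambda/d})$. So $Y_{j+1}\in\mathcal Y_{j+1}$, and $Q$ is $3\zeta$-generic for $Y_{j+1}$. By (2),
$$Q^T\big(g(Y_{j+1})-g(Y_j)\big)Q=\frac k\alpha\int_{-1}^1\big(Q^TR_t(Y_{j+1})Q\big)\,S\,\big(Q^TR_t(Y_j)Q\big)\,dt=\frac k\alpha\Big(\frac{\pi}{\sqrt3}DS+O(\zeta)\Big).$$
Also by (2), $\overline{\operatorname{tr}}\,g$ changes by only $O(k/(\alpha d))$. Since $\sqrt{d/(2\Lambda)}\cdot k/\alpha\to\sqrt3\,s/\pi$, for large $d$ we obtain
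$$W(Y_{j+1},Q)=W(Y_j,Q)+sD\,S+O(\zeta).$$
Reading off the blocks, there is a constant $C$, independent of $\zeta$, such that $\mathcal F$ implies these three events:

- **(i)** $E_{j+1}(C\zeta)$;
- **(ii)** $\|y_j\|\le2$ and $W(Y_{j+1},y_j)\le-\sigma a-sD+C\zeta$;
- **(iii)** $\sqrt{d/(2\Lambda)}\;e_j^TG(Y_{j+1})x_{j+1}\ge v-C\zeta$, where $v=(X_j+sD)\sqrt{c_j(1-c_j)}$.

*After the replacement.* Under $\Pr_{j+1}$, the vector $e_j$ is independent of $(M,A_{j+1},Q_{j+1})$, and these determine (i) and (ii). Condition on them. On (i), genericity gives $\|G(Y_{j+1})x_{j+1}\|^2\le\sigma^2+2C\zeta$. For $j\ge L_1$, the Gaussian tail bound shows that (iii) has conditional probability at most
$$\exp\Big(-\Lambda\,\frac{(v-C\zeta)^2}{\sigma^2+2C\zeta}\Big).$$
In this case $v>0$ and $v^2\ge\sigma^2(z+s)^2c_j(1-c_j)=\sigma^2\beta_j$. So the bound is at most $e^{-\Lambda(\beta_j-\zeta')}$, where $\zeta'\to0$ as $\zeta\to0$. For $j<L_1$ we have $\beta_j=0$, and this bound is trivial.

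The singles of $A_{j+1}$, including $y_j$, are exchangeable, and neither $Y_{j+1}$ nor (i) depends on their order. So we may replace the indicator of (ii) by the fraction of singles that satisfy it. Part 2 of Claim C.1 gives
$$\Pr\nolimits_{j+1}[\mathcal F]\le2e^{-\Lambda(a^2/2+as+\beta_j-\zeta')}\Pr\nolimits_{j+1}[E_{j+1}(C\zeta)]+e^{-d}.$$
Compare this with (8), let $d\to\infty$, and then let $\zeta\to0$. ∎

Put $I_*=a^2/2+(\lambda-a)L_1s$. Since $L_1s\le\lambda-2a+s$, condition (6) gives $I_*+a^2/2+\lambda s<1$. So Claim C.2 applies whenever $I_j\le I_*$.

Start from (7). Each of the first $L_1$ steps raises the exponent by at most $(\lambda-a)s$, so it stays at most $I_*$. Each later step lowers it by at least $s(z+a-\lambda)>0$. Therefore
$$I_L\le I_*-(L-L_1)\,s\,(z+a-\lambda)<0 .$$
This contradiction proves Theorem 6.1. ∎

### C.3 Proofs of Theorem 1.1 and Corollary 1.2

The lower bound in Theorem 1.1 is Theorem 6.1. For the upper bound, pass to a subsequence on which $(\ln n)/\Lambda\to\tau\in[0,\infty]$.

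If $\tau\ge1/2$, use Theorem 4.1. Otherwise use Theorem 5.1, with $a\in(\sqrt{2\tau},1)$ close to $\sqrt{2\tau}$ and $b$ slightly above $(a+\sqrt{4-3a^2})/2$. In both cases $\lambda$ can be arbitrarily close to $\kappa(\tau)$. The error is at most $(1+\gamma)\lambda\sqrt{J/2}\,\Gamma$. Here $\gamma>0$ is arbitrary, and $\sqrt{J/2}\to\pi/\sqrt6$ as $m\to\infty$ by Lemma A.2. This proves Theorem 1.1.

If $\|M-A^TA\|\le\eta w^2$, then $M+w^2I$ is an $(\eta,w)$-approximation, and in particular it is positive definite. Conversely, every $(\eta,w)$-approximation $\widetilde M$ satisfies $\|(\widetilde M-w^2I)-A^TA\|\le\eta(w^2+nB^2)$. These two observations prove Corollary 1.2. ∎
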